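# Normal extensions and the four-dimensional Calabi–Yau algebras on two generators

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chirvasitu, Kanda and Smith construct 4-dimensional Artin–Schelter regular algebras as normal extensions of 3-dimensional ones. We extend their theorem to arbitrary automorphisms, higher dimensions and several normal elements. We then classify the noetherian 4-dimensional Calabi–Yau algebras on two generators: they are the Chirvasitu–Kanda–Smith extensions and five further explicit types. Up to Zhang twist, this classifies the noetherian 4-dimensional regular algebras on two generators, apart from finitely many conjugacy classes of Nakayama automorphisms.

## 1. Introduction

Algebras are connected graded over a field k and generated in degree one by a finite-dimensional space V. We write T=TV, and h_M for the Hilbert series of M. An algebra is *regular* if it has finite global dimension and is Artin–Schelter Gorenstein. It is *Calabi–Yau* (CY) if moreover its Nakayama automorphism ν is the identity.

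### Previous results

A 3-dimensional regular algebra has the form A(w)=T/(∂₁w,…,∂ₙw), where

w=Σxᵢ(∂ᵢw)=Σ(∂ᵢw)Q(xᵢ) ∈ V^{⊗(m+1)}, Q∈GL(V).

The main theorem of [CKS] replaces one relation Ω=∂_kw by the relations xᵢΩ=pᵢΩxᵢ. For Q=diag(qᵢ) and p_k=q_k, the result is regular of dimension 4 exactly when diag(pᵢ) multiplies w by q_k. That paper also allows a block diagonal Q, and obtains all degree-m central extensions of CY algebras. Cassidy [Ca] treated arbitrary Q for noetherian A(w). Extensions by degree-one elements are studied in [LSV], and quiver analogues in [GK].

For noetherian 4-dimensional regular algebras on two generators, the best classification results I know are the following.

* Lu, Palmieri, Wu and Zhang [LPWZ] classify those that are ℤ²-graded, and those satisfying a genericity condition that forces a ℤ²-grading.
* Shen, Zhou and Lu [SZL] classify those of Jordan type, where ν is not diagonalizable.

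Neither result classifies the CY algebras. Ingalls [In] has recently classified the noetherian Koszul regular algebras of dimension 4 for which ν has distinct eigenvalues. Those have four generators.

### New results

Let A=T/(R) be regular of dimension d, with R⊂V^{⊗m} and Tor₃^A(k,k) concentrated in degree m+1. This holds if d=3, and for every m-Koszul regular algebra. Put W=VR∩RV. Choose:

* commuting graded automorphisms φ₁,…,φ_r of A;
* scalars c_{ab} with c_{aa}=c_{ab}c_{ba}=1;
* linearly independent λ₁,…,λ_r∈R*.

Let S=T[Ω₁,…,Ω_r] be the iterated skew polynomial ring with deg Ω_a=m and relations xΩ_a=Ω_aφ_a(x) and Ω_bΩ_a=c_{ab}Ω_aΩ_b. Set

F(ρ)=ρ−Σλ_a(ρ)Ω_a for ρ∈R, and D=S/(F(R)).

Then D is generated by V, and D/(Ω₁,…,Ω_r)=A.

**Theorem A.** Let k be any field.

1. The normal elements Ω₁,…,Ω_r form a regular sequence in D if and only if, for all a and b,

   (∗) λ_bφ_a=c_{ab}λ_b on R, and φ_a⊗λ_a=λ_a⊗1 on W.

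   In that case D is regular of dimension d+r. It is noetherian, or a domain, if A is.
2. Every extension of A by a homogeneous regular normal element of degree ≥2 that is generated in degree one arises in this way, with r=1.
3. Let d=3, v_a=(1⊗λ_a)w and φ_a(w)=δ_aw. Then (∗) says

   Qv_a=δ_av_a and φ_av_b=δ_ac_{ba}v_b.

   If r=1, it is also equivalent to D being regular of dimension 4.

The main theorem of [CKS] is the case d=3, r=1, with Q and φ₁ diagonal. If A is 3-CY, one may take φ_a=1, c_{ab}=1 and any independent v₁,…,v_r. This gives regular algebras on the same generators in every dimension from 4 to 3+dim V.

The next theorem determines how much of the two-generator theory the construction reaches. Write z=[x,y]. In it the λᵢ are scalars, arbitrary unless restricted.

**Theorem B.** Let k be algebraically closed of characteristic 0. Up to isomorphism, the noetherian 4-dimensional CY algebras on two generators are exactly the quotients of k⟨x,y⟩ by the following relations.

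* **(I)** f=∂_yw and g=[y,∂_xw], where deg w=4 and A(w) is 3-CY. These are the central extensions of [CKS].
* **(II)** y³+λ₁x³+λ₂χ, [x³,y] and [χ,y], where χ=xyx+κ(x²y+yx²), κ≠0 and (λ₁,λ₂)≠(0,0). One quartic relation is redundant.
* **(IIIa)** f=xy²+yxy+y²x+λ₁xyx+λ₂x³ and g=[x³,y].
* **(IIIb)** f=xy²+yxy+y²x and g=[x³,y]+λ₁yzy.
* **(IV)** f=[x,y²] and g=λ₁x⁴+λ₂(x²u+ux²)+λ₃u²+λ₄xy²x+λ₅yuy+λ₆y⁴, where u=xy+yx and λ₂²≠λ₁λ₃.
* **(V)** f=xy²+iy²x+λ₁x³ and g=x³y+ix²yx−xyx²−iyx³, where i²=−1.
* **(VI)** f=[u,y] and g=x³y−βyx³−(1+β+β²)xzx+λ₁u²+λ₂yuy+λ₃y⁴, where u=xy−βyx and β³=1.

The families overlap, and I do not determine the isomorphisms among them. Unipotent twists of (VI) with β=1 belong to the class found in [SZL].

**Theorem C.** Over the same field, let D be any noetherian 4-dimensional regular algebra on two generators.

1. D is a Zhang twist, by an automorphism, of an algebra in Theorem B, unless ν¹² has a primitive seventh root of unity as a double eigenvalue on V.
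2. The exception is necessary: there is such a D that is not a twist of any CY algebra by an automorphism.

The exceptional algebras are not classified here.

## 2. Proof of Theorem A

The argument is a twisted version of the PBW criteria of [BG] and [CS].

Let A=T/I be any algebra, R a graded space of generators of I, and M=T⊗R⊗T. Let ∂:M→I be multiplication and K=ker ∂. Let K₀⊂K be the span of the elements

⟨μ,μ′⟩=(∂μ)μ′−μ(∂μ′), for μ,μ′∈M.

**Lemma 2.1.** K/K₀ is the kernel of the differential A⊗R⊗A→A⊗V⊗A in the bimodule resolution of A.

*Proof.* This differential factors as M/(IM+MI)→I/I²↪A⊗V⊗A. Since ∂(IM)=I², its kernel is K/(K∩(IM+MI)). We have IM+MI=IM+K₀. The ideal I is free on each side over T, so IM=I⊗_TM and I²=I⊗_TI. Hence K∩IM=IK⊂K₀. ∎

**Proof of (1).** The algebra D is spanned by ordered monomials in the Ω_a times lifts of a basis of A. The sequence is regular exactly when these elements form a basis, that is, when h_D=h_A/(1−t^m)^r.

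For ρ∈R and ω=Σxᵢρᵢ=Σρᵢ′xᵢ∈W, we have in S

F(ρ)Ω_a−Ω_aF(φ_aρ)=Σ_b(λ_b(φ_aρ)−c_{ab}λ_b(ρ))Ω_aΩ_b,

ΣxᵢF(ρᵢ)−ΣF(ρᵢ′)xᵢ=Σ_aΩ_a(λ_a⊗1−φ_a⊗λ_a)(ω).

The left sides vanish in D, so regularity of the sequence forces (∗).

Conversely assume (∗). Put J=(F(R)) and J′=ΣΩ_aJ. The first identity shows that J is generated by TF(R)T as a left module over the skew polynomial ring in the Ω_a, and that JΩ_a⊂J′. So F extends to a T-bimodule map M→J that induces a surjection M→J/J′.

This surjection kills K₀, because

F⟨μ,μ′⟩=(∂μ−Fμ)Fμ′−Fμ(∂μ′−Fμ′)∈J′.

It kills K_{m+1}≅W by the second identity. By Lemma 2.1 and the hypothesis on Tor₃, it kills K. Thus J/J′ is a quotient of I, and h_J≤h_I/(1−t^m)^r coefficientwise. Therefore h_D≥h_A/(1−t^m)^r, as required.

Regularity, with dimension increased by one, lifts through a homogeneous regular normal element. So do the noetherian and domain properties [CKS, §§2–3].

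**Proof of (2).** Let D′ be such an extension, by Ω. The ideal (Ω) is generated by the image of R. Hence deg Ω=m, and ρ=λ(ρ)Ω in D′ for a nonzero λ∈R*. Define φ by xΩ=Ωφ(x). The resulting algebra D maps onto D′, and h_D≤h_A/(1−t^m)=h_{D′}. So D=D′.

**Proof of (3).** Here W=kw. The translation of (∗) follows from (λ_a⊗1)w=Qv_a and φ_a((1⊗λ_bφ_a)w)=δ_av_b.

Let r=1, n=dim V and R′=ker λ₁. Then D has n−1 relations of degree m. Since

(VR+RV)/(VR′+R′V) ≅ (VΩ⊕ΩV)/k(v₁Ω−ΩQv₁),

it has n−1 or n minimal relations of degree m+1, and no others. If D is regular of dimension 4, the symmetry of its minimal resolution forces

1/h_D=1−nt+(n−1)(t^m+t^{m+1})−nt^{2m}+t^{2m+1}=(1−t^m)/h_A.

So Ω is regular, and (1) applies. ∎

## 3. A cyclic equation

From now on k is algebraically closed of characteristic 0, T=k⟨x,y⟩, x₁=x and x₂=y. We use two known results.

**(F1)** A noetherian 4-dimensional regular algebra D on two generators is a domain ([SZ], [ATV2, Thm. 3.9], [LPWZ, §1]). The trivial module has minimal resolution

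0→D(−7)→D(−6)²→D(−3)⊕D(−4)→D(−1)²→D.

In particular h_D=H:=1/((1−t)²(1−t²)(1−t³)).

**(F2)** For p≠0, the following pairs of relations define noetherian 4-dimensional regular algebras [LPWZ, Thms. A and C]. Put G=x³y+px²yx+p²xyx²+p³yx³.

* A(p): xy²−p²y²x and G.
* B(p): xy²+ιp²y²x and G, where ι²=−1.
* C(p): xy²+pyxy+p²y²x and x³y+jp³yx³, where j²−j+1=0.
* D(v,p): xy²+vyxy+p²y²x and x³y+(v+p)x²yx+p(v+p)xyx²+p³yx³.

Let D=T/(f,g) with deg f=3 and deg g=4. Write M=TφT⊕TγT, with ∂φ=f and ∂γ=g. Let π move the last letter of a word to the front. For ζ⁷=1 consider the equation

(E_ζ) Σ_{j=1}^{7} ζ^jπ^j(fg)=0.

For ζ=1 this is an instance of the master equation for CY algebras [VdB]. We derive what we need directly.

In the terms j=1,…,4 the factor f is intact; replace it by φ. In the terms j=5,6,7 replace the intact factor g by γ. The resulting sum has the form Σxᵢsᵢ with sᵢ∈M₆. Equation (E_ζ) says that s₁,s₂∈K. Telescoping gives, for any f and g,

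Σ(xᵢsᵢ−ζ⁻¹sᵢxᵢ)=⟨φ,γ⟩+ζ⁴⟨γ,φ⟩. (3.1)

Suppose D is regular with the resolution in (F1). In a suitable basis, the last map of its minimal bimodule resolution sends the generator to

Σ(xᵢeᵢ−eᵢθ(xᵢ)) (3.2)

for a linear map θ. Dualizing, Ext⁴_{D^e}(D,D^e) has a generator ε with εxᵢ=θ(xᵢ)ε. So θ is ν or ν⁻¹, depending on conventions.

**Lemma 3.1.** If D is noetherian and 4-CY, then g can be chosen so that (E₁) holds.

*Proof.* By Lemma 2.1 and (3.2), K/K₀ has generators σ₁,σ₂∈K₆ with Σ[xᵢ,σᵢ]∈K₀. Thus

Σ[xᵢ,σᵢ]=α⟨φ,γ⟩+α′⟨γ,φ⟩+⟨ℓ₁φ,φ⟩+⟨φℓ₂,φ⟩+⟨φ,φℓ₃⟩

with ℓ_j∈V. The map aφb↦baφ, aγb↦baγ kills commutators. Applying it gives

(α−α′)(fγ−gφ)+[ℓ₁−ℓ₂+ℓ₃,f]φ=0.

So α=α′. Since f is not a cube, also ℓ₂=ℓ₁+ℓ₃. With γ′=αγ+ℓ₁φ+φℓ₃, we obtain

Σ[xᵢ,σᵢ]=⟨φ,γ′⟩+⟨γ′,φ⟩.

The map (σ₁,σ₂)↦Σ[xᵢ,σᵢ] is injective on M², as one sees from the terms with the longest left factor. By (3.1), the σᵢ are therefore the elements sᵢ formed from γ′ and g′=∂γ′. Hence (f,g′) satisfies (E₁).

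If α=0, the σᵢ do not involve γ. The functional dual to γ is then a cocycle on the minimal resolution of k, and by minimality it is not a coboundary. This contradicts Ext²_D(k,D)=0. So α≠0, and (f,g′)=(f,g) as ideals. ∎

Conversely, suppose (E_ζ) holds. By (3.1), the maps eᵢ↦sᵢ and (3.2), with θ=ζ⁻¹, extend the bimodule presentation of D to a complex 𝒫 of length 4.

The complex 𝒞=𝒫⊗_Dk has the terms displayed in (F1). Its maps are right multiplication by (x y), L, N and (x y)ᵗ, where

(x y)L=(ζ⁴g f) and N(x y)ᵗ=(f g)ᵗ.

The augmented complex 𝒞→k is exact in positions 0 and 1. Reading off the maps in the same way shows that k⊗_D𝒫 is, up to shifts, isomorphic to the dual of 𝒞.

**Lemma 3.2.** Assume (E_ζ).

* (a) If 𝒞 resolves k, then D is regular of dimension 4 with ν=ζ^{±1}. If D is noetherian and regular of dimension 4, then 𝒞 resolves k.
* (b) Suppose h_D=H, and D has a homogeneous central regular element c of positive degree such that D/(c) has zero right socle. Then 𝒞 resolves k.
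* (c) Consider an irreducible algebraic family of solutions of (E_ζ) in which 𝒞 resolves k at one point. For each n, the complex 𝒞→k is exact in degrees ≤n near that point. Moreover h_D≥H for every member.

*Proof.* (a) If 𝒞 resolves k, then 𝒫 resolves D by the graded Nakayama lemma. So k⊗_D𝒫 resolves k, which gives the Gorenstein condition. Formula (3.2) gives ν.

For the converse, the rows of L are linearly independent, since f does not factor. By (F1) they generate the kernel of N, and (x y) generates the next kernel.

(b) By the duality above, H₄(𝒞)=Hom(k_D,D)=0 and H₃(𝒞)=Ext¹(k_D,D)≅Hom(k_D,D/(c))=0, up to shifts. The Euler characteristic then gives H₂(𝒞)=0.

(c) Use induction on n. In degree n≥1, the terms 𝒞₄,…,𝒞₁ involve only the D_j with j<n. Near the given point they therefore form a complex of vector bundles, with cokernel Dₙ. Its exactness in positions 4, 3 and 2 is an open condition, and makes Dₙ a vector bundle of rank Hₙ. Upper semicontinuity of dim Dₙ gives the last assertion. ∎

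## 4. The list in Theorem B is exhaustive

Let D be noetherian and 4-CY, with (f,g) satisfying (E₁). For fixed f, call any quartic satisfying (E₁) a *solution*. The commutators [ℓ,f] with ℓ∈V are solutions, which we call *trivial*. Adding one to g does not change D.

Name the coefficients by

f=ex³+ax²y+bxyx+cyx²+(primed terms),

g=g₀x⁴+g₁x³y+g₂x²yx+g₃xyx²+g₄yx³+px²y²+qxyxy+rxy²x+(primed terms).

A primed letter is the coefficient of the word with x and y interchanged. For example, c′ belongs to xy² and r′ to yx²y.

Take in (E₁) the coefficients of x⁵y², x⁴yxy, x³yx²y, x⁴y³, x³yxy², x³y²xy, x²yx²y² and x²yxyxy. They are:

(1) e(p+p′+r)+cg₁+ag₄+(a′+c′)g₀=0

(2) e(q+q′)+b(g₁+g₄)+cg₂+ag₃+b′g₀=0

(3) er′+ag₁+(a+b)g₂+(b+c)g₃+cg₄=0

(4) e(g₁′+g₄′)+cp+ap′+a′g₁+c′g₄+e′g₀=0

(5) eg₃′+bp′+cq+ar+c′g₁+a′g₂+b′g₄=0

(6) eg₂′+bp+aq′+cr+b′g₁+c′g₃+a′g₄=0

(7) ap+cp′+br+(a+c)r′+c′g₂+a′g₃=0

(8) (a+b)q+(b+c)q′+br′+b′(g₂+g₃)=0

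Interchanging primed and unprimed letters gives equations (1′)–(8′). Abelianizing (E₁) gives f^{ab}g^{ab}=0.

### 4.1. The case f^{ab}=0

Here f=ℓz+zℓ′, with ℓ,ℓ′≠0 because D is a domain. We use the following observation. If f=[ℓ₀,u] with ℓ₀ linear and u quadratic, then ℓ₀⁴, ℓ₀uℓ₀ and u² are solutions, since their products with f are sums of commutators.

**Suppose ℓ and ℓ′ are independent.** We may take f=xz+zy=[x−y,xy]. Equations (1), (3), (4), (5), (6), (7), (4′), (1′), (6′), (5′), (7′) successively determine

g₄, g₃, p′, r, q′, r′, g₁′, g₀′, g₄′, g₂′, g₃′

from g₀, g₁, g₂, p, q. So the solution space has dimension at most 5.

The three solutions just observed have independent abelianizations. Together with the trivial solutions, they therefore span. Modulo f, the relation g is then a quadratic form in the commuting elements (x−y)² and xy. It factors, contradicting (F1).

**Suppose ℓ and ℓ′ are dependent.** We may take f=[u,y] with u=xy−βyx and β≠0. Thus (a′,b′,c′)=(β,−1−β,1). The equations separate according to the bidegree in (x,y).

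* Bidegree (4,0): (1) gives (1+β)g₀=0.
* Bidegree (3,1): put η=1+β+β². Equations (4)–(6) give (g₁,…,g₄)=g₁(1,−η/β,η,−β). Equations (7) and (8) both reduce to η(β²−1)g₁=0.
* Bidegree (2,2): use [x,f] to make p=0. Then (4′)–(7′) give p′=0, q′=−βr′, q=−r′/β and (1+β)(r−r′)=0. This leaves u², and also xy²x if β=−1.
* Bidegree (1,3): use [y,f] to make g₁′=0. Then (1′) and (2′) leave yuy.
* Bidegree (0,4): we have y⁴.

Let β≠−1. If g₁=0, then g is a quadratic form in the commuting elements u and y², and factors. So g₁≠0 and β³=1, which is (VI).

Let β=−1. Then g has the form in (IV), and y² is central. Suppose λ₂²=λ₁λ₃. Modulo f we have g=U²+y²U′+λ₆y⁴, with U,U′ in the span of x² and u. If U and U′ are dependent, g factors. Otherwise y²[U,U′]=0 in D, so [x²,u]=0 in D. This is impossible, because the (3,1)-component of every quartic relation is a multiple of x²u+ux². Hence λ₂²≠λ₁λ₃, which is (IV).

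In the remaining cases f^{ab}≠0, so g^{ab}=0. Put

s=g₁+g₄, s′=g₁′+g₄′, P=p+p′, Q=q+q′.

Then g₀=g₀′=0, g₂+g₃=−s, g₂′+g₃′=−s′ and P+Q+r+r′=0. Call an element *palindromic* or *antipalindromic* if reversing its words multiplies it by 1 or −1 respectively.

### 4.2. The case where f^{ab}≠0 and f is not palindromic

The antipalindromic cubics are the elements ℓz+zℓ. We may therefore choose coordinates with a=c and c′−a′=1. The substitutions x↦x+λy preserve these conditions. Using trivial solutions, arrange r=s′=0. This does not change s or r′.

Equations (1′), (2′), (4′), (8′), (4) and (7) give

g₁′=−g₂′=g₃′=−g₄′=e′Q,

p=e′s+c′P, p′=−e′s−a′P, q=−(a′+b′)Q, q′=(b′+c′)Q,

g₁=aP+c′s, g₄=−aP−a′s, g₂=a′s−a(P+2r′), g₃=−c′s+a(P+2r′).

Since g≠0, we have (s,P,Q)≠0. Equations (2), (3), (8) and (7′) become

eQ=(a−b)s, er′=bs, aQ−bP=b′s, e′s+(a′+c′)P+b′r′=0. (9)

Using (9), equations (5) and (5′) become

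(a′²+c′²−2be′)s=0, (10)

e′[(b′−c′)s+a(P+2r′)−bQ]+c′²Q+(a′−b′c′)r′=0. (11)

**Suppose s≠0.** The substitution x↦x+λy changes r′ by λs, so we may assume r′=0. Then b=0, P=−Q and a′²+c′²=0. In particular a′c′≠0. By (9), equation (11) reduces to a′c′Q=0. So Q=0, and (9) gives a=b′=e′=0. This is (V).

**Suppose s=0.** We show that this is impossible. By (9), e=0 and (a,b)=ε(P,Q) for a scalar ε. Also (b′,a′+c′) is a multiple of (P,−r′).

We first reduce to b′=a′+c′=0.

* If ε≠0, the substitution x↦x+λy adds 2λε(P,−r′) to (b′,a′+c′). A suitable λ achieves the reduction.
* If ε=0 and a′+b′+c′=0, suppose b′≠0. Then (9) gives P=r′ and Q=−2P, and (11) gives P=0, a contradiction. So b′=a′+c′=0.
* If ε=0 and a′+b′+c′≠0, a substitution makes e′=0. Then f and g have bidegrees (1,2) and (2,2). By Lemma 3.2(a), the reciprocal of the bigraded Hilbert series is

  1−ξ−η+ξη²+ξ²η²−ξ²η⁴−ξ³η³+ξ³η⁴.

  Polynomial growth forces this to be positive for 0<ξ,η<1. At ξ=1 it equals −η(1−η)², a contradiction.

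Now c′=−a′=1/2, and (11) reads 4e′εr′²=Q−2r′. Hence r′≠0. Scale g so that r′=−1. Then P=1−Q and 4e′ε=2+Q. Put

u=2ε(2−Q)x²−Qz+2e′y², ℓ=y+2εx.

The matrix of u has determinant 4. Comparing coefficients with the formulas above gives

4f=ℓu+u(y−2εx),

4(g+[x,f])=u²−2ε(2−Q)xux+(2−Q)(xuy−yux)−2e′yuy.

Let J=(u)⊂T. These identities show that (f,g)⊂Tℓu+JT₊.

Since u is nondegenerate, h_{T/J}=(1−t)⁻². As J is a free right T-module, J/JT₊ has dimension n+1 in degree n+2. The image of Tℓu in that degree has dimension at most dim(T/J)_{n−1}=n. So J/(f,g) needs right ideal generators in every degree ≥2. This contradicts the noetherian hypothesis.

### 4.3. The case where f^{ab}≠0 and f is palindromic

A palindromic cubic is a symmetric tensor plus some [ℓ,z]. Choose coordinates with ℓ∈kx. Then a=c and a′=b′=c′. After scaling f and substituting y↦y+λx, one of the following holds:

(i) e′=1, a′=0; (ii) e′=0, a′=1, a=0; (iii) e′=a′=0.

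Since f does not factor, (e,a,b)≠0 in case (i), and a≠0 in case (iii). The palindromic and antipalindromic parts of a solution are again solutions.

**Palindromic solutions vanish.** For such a solution, (2), (3), (4), (7), (8) and their primed versions read

eQ=(a−b)s, er′=bs, es′+aP+a′s=0, a(P+2r′)+br=a′s, (a+b)Q+br′=a′s,

e′Q=0, e′r=a′s′, e′s+a′P+as′=0, a′(P+2r+r′)=as′, a′(2Q+r)=bs′.

* In case (i), the second row gives Q=r=s=as′=bs′=0. So P=−r′, and the first row gives er′=ar′=br′=0. Hence r′=0, then es′=0, and so s′=0.
* In case (ii), s=s′=P=0 and 2r+r′=2Q+r=Q+r+r′=0. All of them vanish.
* In case (iii), s′=P=0. The first row then gives r=r′, (2a+b)r=0 and (a+b)s=0. If r≠0, then b=−2a, s=0 and e=0, contradicting f^{ab}≠0. So r=0, then bs=0, and so s=0.

**Antipalindromic solutions.** Use the coordinates (g₁,g₂,p,q,g₁′,g₂′). Equation (E₁) is now equivalent to (5) and (5′), which read

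aq−bp+a′g₂−eg₂′=0, a′(p−q)+(a−b)g₁′+ag₂′−e′g₂=0. (12)

*Suppose a≠b.* Then (12) has rank 2. Put

Ω₀=e(x²y+xyx+yx²)+a(xy²+y²x)+byxy+a′y³.

The elements [x³,y], [y,f], [x,f] and [y,Ω₀] have coordinates

(1,0,0,0,0,0), (−e,0,−a,−b,a′,0), (a,b−a,a′,a′,−e′,0), (0,0,−e,−e,a,b−a).

They are independent and satisfy (12), so they form a basis of the solutions. We may therefore assume that g=[y,Ω] with Ω=Ω₀+λx³, or that g=[x³,y].

Let g=[y,Ω]. The element w=xΩ+yf is cyclically invariant, so [x,Ω]=−[y,f] and Ω is central in D. It is nonzero in D because g∉(f), so it is regular. Thus A=A(w)=D/(Ω) has Hilbert series 1/(1−2t+2t³−t⁴). Its socles vanish, because Hom(k,A)≅Ext¹_D(k,D)=0. As in Lemma 3.2(b), the standard complex

0→A(−4)→A(−3)²→A(−1)²→A→k→0

is exact, and so is its right-hand version, which is its dual. So A is 3-CY, and we have (I).

Let g=[x³,y]. Case (ii) is (IIIa). In case (iii), the identity [x,f]=ag+(b−a)xzx shows that D is not a domain. Case (i) is treated below.

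*Suppose a=b.* Then f is a symmetric tensor and not a cube. In new coordinates, f=xy²+yxy+y²x or f=x³+y³. Solve (12) modulo trivial solutions.

* In the first case g=g₁[x³,y]−g₂′yzy. Since D is a domain, g₁≠0, and we have (IIIb).
* In the second case g=[q·xyx+p(x²y+yx²),y].

In this last case, and in case (i) with g=[x³,y], the algebra has the relations of (II) with χ=α₁xyx+α₂(x²y+yx²). If α₁=0, then D maps onto T/(x²,y³), in which xy and xy² generate a free algebra. If α₂=0, then D maps onto T/(x³,y³,xyx), in which xy² and x²y² do. Both contradict polynomial growth. So α₁α₂≠0, and we have (II).

## 5. The listed algebras are noetherian and Calabi–Yau

For (I), the CY property is proved in [CKS]. The algebra is noetherian because A(w) is [ATV1].

The pairs in (III)–(VI) satisfy (E₁), by §4.1, by (12), and for (V) by substitution in (1)–(8). So does (II), with g=[x³,y] if λ₂≠0 and g=[χ,y] if λ₂=0. By Lemma 3.2(a), it suffices to show that 𝒞 resolves k and that D is noetherian.

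We use that the noetherian property lifts from an associated graded ring. It also lifts from a quotient by a homogeneous normal element of positive degree [ATV1, Lemma 8.2].

### 5.1. Types (III), (V) and (VI)

We degenerate to a bigraded algebra, in the spirit of [SZL]. Rescale x in (IIIa) and (V), and rescale y in (IIIb) and (VI). This gives a family over the affine line whose nonzero fibres are isomorphic to D, and whose zero fibre D₀ has all λᵢ=0. In the notation of (F2), D₀ is:

* D(1,−1) for (III);
* B(i) with ι=−i for (V);
* D(−2,−1) for (VI) with β=1;
* C(β²) with j=−β for (VI) with β≠1.

By Lemma 3.2(a) and (c), the complex 𝒞→k for D is exact in every degree. Filter D by the degree in the variable that was not rescaled. Then gr D is a quotient of D₀, so D is noetherian.

### 5.2. Type (IV)

The family with unrestricted λᵢ contains A(1). So h_D≥H by Lemma 3.2(c).

In E=D/(y²), put X=x² and τ=[X,y]. Write {·,·} for the anticommutator. Then

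[x,X]=[y,u]=0, [x,u]=−[y,X]=τ, {y,τ}=0, {x,τ}=[X,u]. (13)

The quartic relation becomes λ₁X²+λ₂{X,u}+λ₃u²=0. Its commutators with x and y give

λ₂{X,τ}+λ₃{u,τ}=0 and λ₁{X,τ}+λ₂{u,τ}=0.

As λ₂²≠λ₁λ₃, the element τ anticommutes with X and u. The quartic relation itself says {U,U′}=0 for some basis U,U′ of kX+ku. So U, U′ and τ anticommute pairwise. Let B be the subalgebra they generate.

By (13), together with yx=u−xy and yxy=uy, the sum B+Bx+By+Bxy is a left ideal. It contains 1, so it equals E. Therefore

h_D ≤ h_E/(1−t²) ≤ (1+t)²/((1−t²)³(1−t³)) = H.

Equality holds throughout. Hence y² is regular in D, B is a skew polynomial ring, and E is free of rank 4 as a left B-module. By (13), U² is central in E, and by freeness it is regular. So E has zero socle, and Lemma 3.2(b) applies.

The algebra E is left noetherian. Its relations are palindromic, so it is also right noetherian. Thus D is noetherian.

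### 5.3. Type (II)

Consider all pairs with g=[x³,y], a=c and a′=b′=c′. By (12) they form a linear family of solutions, and it contains D(1,−1). So h_D≥H when λ₂≠0. Upper semicontinuity, applied to the three relations in (II), extends this to λ₂=0.

The element x³ is central in D. Filter D/(x³) by y-degree. Its associated graded ring is a quotient of E=T/(x³,y³,[χ,y]). In E we have

ω:=xyxy−κy²x²=yxyx−κx²y².

This element is central, since xω=xyxyx=ωx and yω=yxyxy=ωy.

In E/(ω), use the lexicographic order with x>y to eliminate the subwords x³, y³, xyxy and x²y². Here we use κ≠0. The remaining words are among

y^i(xy²)^j(xy)^δ(x²y)^l x^n, with i,n≤2 and δ≤1.

Their generating function is (1+t²)/(1−t)². Hence

H ≤ h_D ≤ h_{D/(x³)}/(1−t³) ≤ h_E/(1−t³) ≤ h_{E/(ω)}/((1−t³)(1−t⁴)) ≤ H.

So x³ is regular in D, gr(D/(x³))=E, and ω is regular in E. Thus E has zero socle, and so does D/(x³). Lemma 3.2(b) applies.

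It remains to show that E/(ω) is noetherian. In it xyxyx=x²y²x²=0, and likewise with x and y interchanged. Its cubic part is spanned by

m₁=x²y, m₂=xyx, m₃=yx²

and their images m₁′, m₂′, m₃′ under the interchange. The relations give

mᵢm_j=0 for i≠j, mᵢmᵢ′=0,

m₁m₂′=κ⁻¹m₂′m₁, m₁m₃′=κm₃′m₁, m₂m₃′=κ⁻¹m₃′m₂,

together with the interchanged identities. These cover all pairs. So the third Veronese subring is a quotient of a skew polynomial ring, and E/(ω) is finite over it on both sides. Hence E/(ω), E, D/(x³) and D are noetherian.

This completes the proof of Theorem B. ∎

## 6. Proof of Theorem C

We use the following known facts about a noetherian regular algebra D as in (F1). The same twisting reduction is used in [In].

* Zhang twists preserve regularity and the noetherian property [Z].
* The homological determinant hdet is a character of the algebraic group of graded automorphisms. It sends a scalar λ to λ⁷, and hdet ν=1 [RRZ2, Cor. 5.4].
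* In the conventions of [RRZ1, Thm. 0.3], the twist by σ has Nakayama automorphism hdet(σ)⁻¹νσ⁷ on V.

**Proof of (1).** It suffices to find an automorphism σ with σ⁷=ν⁻¹ and hdet σ=1.

Suppose first that the ratio of the eigenvalues of ν is not a root of unity of order ≤4. The spaces of cubic and quartic relations are ν-stable, so D is bigraded with respect to an eigenbasis. All diagonal matrices are then automorphisms. We have hdet diag(α,β)=α^iβ^{7−i}, where (i,7−i) is the bidegree of Tor₄^D(k,k). Here 1≤i≤6, because the last differential is (x y). Choose a diagonal σ with σ⁷=ν⁻¹. Then hdet σ is a seventh root of unity. Multiplying the first entry of σ by a suitable seventh root of unity makes it 1.

Otherwise, write ν=ν_sν_u for the Jordan decomposition. Then ν_s¹² is a scalar c. Characters are trivial on unipotent elements, so c⁷=1. Outside the stated exception we have c=1, and σ=ν_s⁵ν_u^{−1/7} works.

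**Proof of (2).** Let ζ be a primitive seventh root of unity, p=−ζ² and v=−ζ⁵−ζ⁶. Take

f=xy²+vyxy+p²y²x+x³,

g=x³y+(v+p)x²yx+p(v+p)xyx²+p³yx³.

With g₁,…,g₄ the coefficients of g, equation (E_ζ) consists of six conditions:

g₄+ζ²p²g₁=0, vg₄+ζg₁+ζ²p²g₂=0, g₃+ζp²g₄+ζ²vg₁=0,

g₂+ζp²g₃=0, v(g₃+ζ²g₂)=0, g₁+ζg₂+ζ²g₃+ζ³g₄=0.

The first five follow from p=−ζ² and ζp³=−1. The left side of the sixth is (1+pζ)(1+vζ+p²ζ²), which is 0.

Rescaling x degenerates D=T/(f,g) to D(v,p). As in §5.1, D is noetherian and regular of dimension 4, and ν is the scalar ζ^{±1}.

The cubic f^{ab}=x(x²+(1−ζ⁵)(1−ζ⁶)y²) has three distinct roots. Every graded automorphism σ permutes them, so σ⁶ is a scalar λ. The Nakayama automorphism of the twist by σ therefore has sixth power λ⁻⁷ν⁶λ⁷=ν⁶≠1. So no such twist is CY. ∎
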